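\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Capacity Region of the Interleaved Gaussian Z-interference Channel and the Optimality of Gaussian Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the weak Gaussian Z-interference channel when the user that suffers from interference passes its codeword through a random interleaver. Both codebooks are arbitrary. We show that, for all powers and cross gains, the capacity region is the single-letter Han/Kobayashi region without time sharing. We then prove that Gaussian inputs attain this region wherever the rate of the interfered user exceeds $\frac12\log_2\frac{13}{4}\approx0.85$ bits. This rests on a new inequality: if $X$ and $Y$ are independent real random variables, $\E Y^2\le P$, and the Fisher information of $X$ satisfies $PJ(X)\ge 9/4$, then $h(X+Y)-h(X)\le\frac12\log(1+PJ(X))$. The main step is a Perron--Frobenius argument showing that the maximizers of an associated non-concave problem are log-concave. The capacity region without an interleaver remains open.
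\end{abstract}

\section{Introduction}
In an interference channel, two transmitter-receiver pairs communicate over a shared medium. The standard coding scheme is that of Han and Kobayashi \cite{HK}, in which each receiver decodes part of the unwanted message. It is optimal under strong interference \cite{HK,Sato} and for a class of deterministic channels \cite{EC}, but not for all discrete channels \cite{NXY}. For the two-sided Gaussian channel, Gaussian inputs were recently shown to be suboptimal within this scheme, even with power control \cite{Wyd}.

In a Z-interference channel only one receiver is disturbed. Liu and Goldsmith \cite{LG} proved that partial decoding is optimal for such channels under two conditions. The first is that the conditional output entropy at the disturbed receiver does not depend on the codeword sent to it. The second is that one input distribution maximizes its output entropy against every interferer. The Gaussian channel meets the first condition and violates the second. Under weak interference, its sum capacity \cite{Sason} and its other corner point \cite{PW} are known. Between these points there is a gap between the outer bounds \cite{GN} and the best Gaussian scheme \cite{Costa}.

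Two difficulties are responsible for this gap. One is to reduce the converse to a single letter. The other is to identify the best inputs in the single-letter expression. Gaussian inputs are known to be optimal for the relevant weighted sum of entropies when one input is already Gaussian \cite{Beigi}, and for the extreme weights that govern the corner point; see the account in \cite{Liu}. Costa, Nair, Ng and Wang \cite{CNNW} conjectured that they always are. J.~Liu \cite{Liu} disproved this at low signal-to-interference ratio. He also isolated the following limiting case, in which $J$ denotes Fisher information and $X,Y$ are independent and real:
\begin{align}
\sup_{\E Y^2\le L}\Big\{h(X+Y)-h(X)-\tfrac12J(X)\Big\}. \label{liu}
\end{align}
He showed that the Gaussian stationary point of (\ref{liu}) is not optimal for $1<L<3/2$ and is locally stable for $L>3/2$. Local optimality is also studied in \cite{NZ}. We know of no published proof of global optimality in (\ref{liu}) for any $L>1$.

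In this paper, we first remove the first difficulty for a channel in which User 2, the disturbed user, applies a random interleaver, as in interleave-division multiple access \cite{IDMA}. Neither codebook is restricted. The interleaver only prevents the users from aligning their symbols in time. We show that the single-letter Han/Kobayashi region is then the capacity region for all parameters. The closest earlier result is that of Bandemer, El Gamal and Kim \cite{BEK}, in which both users must draw their codes from random superposition ensembles.

We next address the second difficulty. We prove that the Gaussian point is a global maximizer of (\ref{liu}) for every $L\ge13/4$. It follows that Gaussian inputs are optimal in the Han/Kobayashi region without time sharing, and hence achieve the interleaved capacity, whenever the rate of User 2 exceeds $0.851$ bits. This is the main technical result.

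These results fall short of the capacity region of the channel without an interleaver. They also leave open the optimal inputs at lower rates, and problem (\ref{liu}) for $3/2\le L<13/4$.

Section \ref{model} describes the channel. Section \ref{upper} gives the upper bound, and Section \ref{lower} gives the matching achievable rates. Section \ref{ineq} states the entropy inequality, which is applied in Section \ref{gauss} to evaluate the capacity region. Section \ref{concl} concludes, and the longer proofs are in Section \ref{app}.

\section{System Model}\label{model}
Logarithms are natural, and $C(z)=\frac12\log(1+z)$. The channel is
\begin{align}
Y_1&=X_1+Z_1,\\
Y_2&=aX_1+X_2+Z_2,
\end{align}
where $Z_1,Z_2$ are standard Gaussian and $0<a<1$. Only the marginal channels matter, so we may take $Z_2=aZ_1+Z$, where $Z$ is independent Gaussian noise of variance $N=1-a^2$. Following \cite{LG}, we introduce the output that Receiver 2 would see if Transmitter 2 were silent:
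\begin{align}
T=aX_1+Z_2=aY_1+Z,\qquad Y_2=T+X_2. \label{T}
\end{align}

The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. A code assigns to message $w_i$ a codeword $x_i^n(w_i)\in\mathbb{R}^n$ with $\|x_i^n(w_i)\|^2\le nP_i$. Let $\Pi$ be a uniformly random permutation of the $n$ coordinates, independent of the messages and the noise. Transmitter 1 sends $x_1^n(W_1)$ and Transmitter 2 sends $\Pi x_2^n(W_2)$. Receiver 2 knows $\Pi$. The error probability is averaged over the messages, the noise and $\Pi$. The \emph{interleaved capacity region} $\mathcal{C}$ is the closure of the set of rate pairs for which the error probability can be made to vanish as $n\to\infty$.

Let $\mathcal{P}$ be the set of distributions $p(u,x_1)p(x_2)$ with $\E X_i^2\le P_i$, where $U$ takes values in any standard Borel space. For $p\in\mathcal{P}$, let $\mathcal{G}(p)$ be the set of nonnegative pairs satisfying
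\begin{align}
R_1&\le I(X_1;Y_1), \label{g1}\\
R_2&\le I(X_2;Y_2|U), \label{g2}\\
R_1+R_2&\le I(X_1;Y_1|U)+I(U,X_2;Y_2). \label{g3}
\end{align}
Let $\mathcal{G}$ be the closure of $\bigcup_{p\in\mathcal{P}}\mathcal{G}(p)$. This is the Han/Kobayashi region without time sharing, in the form given in \cite{CMGE}.

\section{A Capacity Region Upper Bound}\label{upper}
The converse uses two lemmas. The first is the identity of K\"orner and Marton on which \cite{LG} is also based. It follows by telescoping $h(A^i,B_{i+1}^n)$ over $i$.

\begin{lemma}[\cite{KM}]\label{km}
For random vectors whose joint differential entropies below are finite,
\begin{align}
h(A^n)-h(B^n)=\sum_{i=1}^n\Big(h(A_i|A^{i-1},B_{i+1}^n)-h(B_i|A^{i-1},B_{i+1}^n)\Big).
\end{align}
\end{lemma}

The second lemma takes the place of the second condition of \cite{LG}. It says that an interleaved codebook fills no more of the output space than the best i.i.d.\ input does.

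\begin{lemma}\label{inter}
There is a sequence $\eta_n\to0$, depending only on $P_2$, with the following property. For every code there is a distribution $\mu$ on $\mathbb{R}$, with second moment at most $P_2$, such that
\begin{align}
h\big(T^n+\Pi x_2^n(W_2)\big)\le h(T^n+\tilde X^n)+n\eta_n,
\end{align}
where $\tilde X^n$ is i.i.d.\ with distribution $\mu$ and independent of $T^n$.
\end{lemma}

\begin{theorem}\label{converse}
For all $P_1,P_2>0$ and $0<a<1$, we have $\mathcal{C}\subseteq\mathcal{G}$.
\end{theorem}

Lemma \ref{inter} and Theorem \ref{converse} are proved in Sections \ref{pfinter} and \ref{pfconverse}.

\section{Achievable Rates}\label{lower}
The region $\mathcal{G}(p)$ is achieved by the usual random code \cite{HK,CMGE}; see \cite{EK} for the passage to continuous alphabets with power constraints. User 1 superimposes a private message of rate $R_p$ on a common message of rate $R_c$, carried by $U$. User 2 draws its codebook i.i.d.\ from $p(x_2)$. Receiver 1 decodes reliably if $R_p<I(X_1;Y_1|U)$ and $R_c+R_p<I(X_1;Y_1)$. Receiver 2, which need not identify the common message uniquely, decodes reliably if $R_2<I(X_2;Y_2|U)$ and $R_c+R_2<I(U,X_2;Y_2)$. Eliminating $R_c$ and $R_p$ gives (\ref{g1})--(\ref{g3}).

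A permutation does not change the distribution of an i.i.d.\ codebook. The interleaver therefore leaves the average error probability of this ensemble unchanged. Together with Theorem \ref{converse}, this gives the capacity region.

\begin{theorem}\label{capacity}
For all $P_1,P_2>0$ and $0<a<1$, we have $\mathcal{C}=\mathcal{G}$.
\end{theorem}

Now take Gaussian inputs at full power, with $X_1=U+X_1'$ and an independent private part $X_1'$ of variance $x\in[0,P_1]$. Then (\ref{g1})--(\ref{g3}) become
\begin{align}
R_1&\le C(P_1), \label{x1}\\
R_2&\le C\Big(\frac{P_2}{1+a^2x}\Big), \label{x2}\\
R_1+R_2&\le\frac12\log\frac{(1+x)(1+a^2P_1+P_2)}{1+a^2x}. \label{x3}
\end{align}
Let $\mathcal{G}_G$ be the union of these regions over $x\in[0,P_1]$. It is a closed subset of $\mathcal{G}$.

\section{An Upper Bound on the Entropy of a Sum}\label{ineq}
To compare $\mathcal{G}$ with $\mathcal{G}_G$, we must bound $I(X_2;Y_2|U)=h(T+X_2|U)-h(T|U)$ from above. The entropy power inequality gives a bound in the other direction.

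For a real random variable $X$ with density $p$, let $J(X)=4\int((\sqrt p)')^2$ be its Fisher information. Define $R^*=\frac12\log\frac{13}{4}$ and
\begin{align}
\phi(z)=\begin{cases}C(z), & z\ge9/4,\\ R^*+\frac{2}{13}\big(z-\frac94\big), & 0\le z\le9/4.\end{cases}
\end{align}
Thus $\phi$ is the infimum of the tangents to $C$ at the points $s\ge9/4$. It is concave and strictly increasing.

\begin{theorem}\label{main}
Let $X$ and $Y$ be independent real random variables with $\E X^2<\infty$, $J(X)<\infty$ and $\E Y^2\le P$. Then
\begin{align}
h(X+Y)-h(X)\le\phi\big(PJ(X)\big). \label{mainineq}
\end{align}
When $PJ(X)\ge9/4$, equality holds if $X$ and $Y$ are Gaussian and $\Var Y=P$.
\end{theorem}

The proof is in Section \ref{pfmain}. Its idea is as follows. At a maximizer of a Lagrangian form of (\ref{mainineq}), the second derivative $H$ of $-\log p$ is essentially a top eigenfunction of an operator with a nonnegative kernel. Hence $H\ge0$, that is, $X$ is log-concave. The Brascamp--Lieb variance inequality can then be applied to $H^{3/2}$. Combined with the first-order conditions, it determines $J(X)$ at the maximizer.

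The tangent to $C$ at $s=L-1$ gives the following.

\begin{corollary}
For $L\ge13/4$, the supremum in (\ref{liu}) over $X$ of finite variance equals $\frac12(\log L-1+1/L)$. It is attained by Gaussian $X$ and $Y$ with variances $L/(L-1)$ and $L$.
\end{corollary}

Theorem \ref{main} does not follow from any dimension-free bound in terms of total power and total Fisher information. To see this, work in $\mathbb{R}^n$ with power $P$ and Fisher information $J$ per coordinate, and put $z=PJ$. Let $X$ and $Y$ be Gaussian, with all the power of $Y$ and almost all the Fisher information of $X$ in a fraction $\theta$ of the coordinates. The entropy increment per coordinate approaches $\theta C(z/\theta^2)$. For $\theta$ slightly below 1, this exceeds $C(z)$ whenever $\log(1+z)<2z/(1+z)$, which holds for $0<z\le3.92$. This is the time sharing exploited in \cite{Costa}, and it is what the interleaver rules out.

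\section{Capacity Region with Gaussian Inputs}\label{gauss}

\begin{theorem}\label{dominate}
Suppose that $p\in\mathcal{P}$ satisfies $I(X_2;Y_2|U)\ge R^*$. Then there is an $x\in[0,P_1]$ for which the right sides of (\ref{g1}), (\ref{g2}) and (\ref{g3}) are at most those of (\ref{x1}), (\ref{x2}) and (\ref{x3}), respectively.
\end{theorem}

\noindent\emph{Proof.}
Clearly $I(X_1;Y_1)\le C(P_1)$. Let $J_u$ be the Fisher information of $T$ given $U=u$, and let $\bar J=\E J_U$. Since $T$ contains the unit noise $Z_2$, we have $J_u\le1$. The input $X_2$ is independent of $(U,T)$, so Theorem \ref{main} and Jensen's inequality give
\begin{align}
I(X_2;Y_2|U)\le\phi(P_2\bar J).
\end{align}
The hypothesis forces $P_2\bar J\ge9/4$. Defining $x\ge0$ by $\bar J=1/(1+a^2x)$, we obtain
\begin{align}
I(X_2;Y_2|U)\le C\Big(\frac{P_2}{1+a^2x}\Big). \label{d2}
\end{align}

Suppose first that $x\le P_1$. Given $U=u$, the minimum mean square error in estimating $Z$ from $T=aY_1+Z$ is $N-N^2J_u$. Since the Gaussian distribution maximizes entropy,
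\begin{align}
h(aY_1|U)-h(T|U)&=h(Z|T,U)-h(Z)\nonumber\\
&\le\tfrac12\E\log(1-NJ_U)\le\tfrac12\log(1-N\bar J).
\end{align}
Here $1-N\bar J=a^2(1+x)/(1+a^2x)$. Therefore
\begin{align}
I(X_1;Y_1|U)+I(U,X_2;Y_2)&=h(Y_1|U)-h(T|U)+h(Y_2)-h(Z_1)\nonumber\\
&\le\frac12\log\frac{1+x}{1+a^2x}+\frac12\log(1+a^2P_1+P_2),
\end{align}
which is the bound in (\ref{x3}).

If $x>P_1$, then (\ref{d2}) remains true with $P_1$ in place of $x$. By (\ref{T}), $I(U;Y_2)\le I(U;Y_1)$. The right side of (\ref{g3}) is thus at most $I(X_1;Y_1)+I(X_2;Y_2|U)$, and this is at most the right side of (\ref{x3}) at $x=P_1$. \hfill$\square$

\medskip
Theorems \ref{capacity} and \ref{dominate} give an explicit capacity result.

\begin{corollary}\label{explicit}
A pair with $R_2>R^*$ belongs to $\mathcal{C}$ if and only if it belongs to $\mathcal{G}_G$. If $P_2\ge\frac94(1+a^2P_1)$, then $\mathcal{C}=\mathcal{G}_G$.
\end{corollary}

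For the second statement, put $R_0=C(P_2/(1+a^2P_1))\ge R^*$. Pairs with $R_2>R_0$ are covered by the first statement. All other pairs in $\mathcal{C}$ are dominated by the point $(C(P_1),R_0)\in\mathcal{G}_G$.

Theorem \ref{dominate} also applies to the ordinary channel, without an interleaver. There the Han/Kobayashi scheme may use a time sharing variable $Q$, with powers depending on $Q$. Its region is obtained by averaging the three bounds (\ref{g1})--(\ref{g3}) over $Q$.

\begin{corollary}
In the single-letter Han/Kobayashi scheme with time sharing and power control, consider a slot $q$ in which $X_2=0$ or $I(X_2;Y_2|U,Q=q)\ge R^*$. The inputs of this slot can be replaced by Gaussian inputs of the same powers without decreasing any of the three bounds.
\end{corollary}

For a slot with $X_2=0$, the three bounds are at most $I(X_1;Y_1|Q=q)$, $0$ and $I(X_1;Y_1|Q=q)$. A purely private Gaussian input dominates these. Hence any single-letter improvement on Gaussian coding with power control must use a slot in which User 2 is active and its rate bound is below $R^*$.

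\section{Conclusions}\label{concl}
We have shown that superposition coding with partial decoding achieves the capacity region of the interleaved Gaussian Z-interference channel for all parameters. Gaussian inputs suffice when the rate of the interfered user exceeds $\frac12\log_2\frac{13}{4}$ bits. The second result comes from a sharp upper bound on the entropy of a sum in terms of Fisher information.

We do not expect the constant $9/4$ to be the best possible, although by \cite{Liu} the tangent bounds of Theorem \ref{main} fail at points $0<s<1/2$. Removing the interleaver would require a vector version of Theorem \ref{main} under a covariance constraint. Our proof of log-concavity uses the order of the real line and does not provide one.

\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{inter}}\label{pfinter}
Let $\delta=n^{-1/4}$. Round every symbol of every codeword of User 2 toward zero, to a multiple of $\delta$. The power constraint is preserved. The rounded symbols lie in an arithmetic progression of $L\le2\sqrt{nP_2}/\delta+1=O(n^{3/4})$ points. Let $V^n$ be the rounded and interleaved codeword.

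We use the HWI inequality for Lebesgue measure \cite{OV}. For random vectors $A,B$ with densities and finite second moments, it states that
\begin{align}
h(A)-h(B)\le\sqrt{J(B)}\,\big(\E\|A-B\|^2\big)^{1/2}
\end{align}
under any coupling, where $J(B)$ is the trace of the Fisher information matrix. Take $A=T^n+\Pi x_2^n(W_2)$ and $B=T^n+V^n$. The unit noise gives $J(B)\le n$, so $h(A)\le h(B)+n\delta$.

The sequence $V^n$ has at most $(n+1)^L$ possible types. Given its type, it is uniform on the type class. Hence, for some type $\mu$ with second moment at most $P_2$,
\begin{align}
h(B)\le h(T^n+V_\mu^n)+L\log(n+1),
\end{align}
where $V_\mu^n$ is uniform on the type class of $\mu$.

Draw $\tilde X^n$ i.i.d.\ from $\mu$, independently of $T^n$. Among the sequences of type $\mu$ closest to $\tilde X^n$ in Hamming distance, choose one uniformly. The result is exchangeable, so we may take it to be $V^n_\mu$. Let $D^n=V_\mu^n-\tilde X^n$. The probability that $D_i\ne0$ is the expected total variation distance between $\mu$ and the type of $\tilde X^n$. This is at most
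\begin{align}
\epsilon=\tfrac12\sqrt{L/n}=O(n^{-1/8}).
\end{align}
Each $D_i$ takes at most $2L$ values. For large $n$, the discrete entropy of $D^n$ is therefore at most $n(h_b(\epsilon)+\epsilon\log2L)$, where $h_b$ is the binary entropy function. Consequently
\begin{align}
h(T^n+V_\mu^n)&\le h(T^n+\tilde X^n|D^n)+n\big(h_b(\epsilon)+\epsilon\log2L\big)\nonumber\\
&\le h(T^n+\tilde X^n)+n\big(h_b(\epsilon)+\epsilon\log2L\big).
\end{align}
All three error terms are $o(n)$, which proves the lemma.

\subsection{Proof of Theorem \ref{converse}}\label{pfconverse}
Let $S^n=T^n+\tilde X^n$, with $\tilde X^n$ as in Lemma \ref{inter}. Fano's inequality and that lemma give
\begin{align}
nR_1&\le h(Y_1^n)-h(Z_1^n)+o(n), \label{f1}\\
nR_2&\le h(Y_2^n|\Pi)-h(T^n)+o(n)\le h(S^n)-h(T^n)+o(n). \label{f2}
\end{align}
Put $U_i=(S^{i-1},T_{i+1}^n)$ and $V_i=(Y_1^{i-1},T_{i+1}^n)$. By Lemma \ref{km},
\begin{align}
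h(S^n)-h(T^n)&=\sum_i\big(h(S_i|U_i)-h(T_i|U_i)\big), \label{k1}\\
h(Y_1^n)-h(T^n)&=\sum_i\big(h(Y_{1i}|V_i)-h(T_i|V_i)\big). \label{k2}
\end{align}
Since $Z_i$ is independent of $(Y_{1i},V_i)$, the $i$th term in (\ref{k2}) equals $-\log a-I(Z_i;T_i,V_i)$. The same identity holds with $U_i$ in place of $V_i$. Now $U_i$ is a function of $V_i$ and of $(Z^{i-1},\tilde X^{i-1})$, which is independent of $(Z_i,T_i,V_i)$. Data processing gives $I(Z_i;T_i,U_i)\le I(Z_i;T_i,V_i)$, and so
\begin{align}
h(Y_1^n)-h(T^n)\le\sum_i\big(h(Y_{1i}|U_i)-h(T_i|U_i)\big). \label{k3}
\end{align}

Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Set $U=(Q,U_Q)$, $X_1=X_{1Q}$ and $X_2=\tilde X_Q$, and let $Y_1=Y_{1Q}$, $T=T_Q$ and $Y_2=S_Q$. Because $\tilde X^n$ is i.i.d., $X_2$ is independent of $(U,X_1)$. The noises at time $Q$ are independent of $(U,X_1,X_2)$. Thus we have a distribution $p\in\mathcal{P}$.

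Up to terms that vanish with $n$, inequality (\ref{f1}) gives (\ref{g1}), while (\ref{f2}) and (\ref{k1}) give (\ref{g2}). Adding (\ref{f1}) and (\ref{f2}), and using (\ref{k3}) and $h(S^n)\le nh(Y_2)$, we obtain
\begin{align}
R_1+R_2\le h(Y_1|U)-h(Z_1)+h(Y_2)-h(T|U)+o(1).
\end{align}
This is (\ref{g3}). Since $\mathcal{G}$ is closed, the theorem follows.

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
Fix $P>0$, and write $S=X+Y$. For $\tau>0$ and $\alpha\ge0$, let
\begin{align}
M(\tau,\alpha)=\sup\Big\{h(S)-h(X)-\frac\tau2J(X)-\frac\alpha2\E X^2\Big\}, \label{M}
\end{align}
where the supremum is over all pairs allowed in the theorem. Put $M(\tau)=M(\tau,0)$. For $\tau<P$, Gaussian variables with $\Var Y=P$ and $J(X)=j(\tau):=1/\tau-1/P$ give
\begin{align}
M(\tau)\ge M_G(\tau):=\frac12\Big(\log\frac P\tau-1+\frac\tau P\Big)>0. \label{MG}
\end{align}
We will show that $M(\tau)=M_G(\tau)$ for $\tau<4P/13$. With $\tau=P/(1+s)$, this says that $h(S)-h(X)$ lies below the tangent to $C$ at $s$, evaluated at $PJ(X)$, for every $s>9/4$. Taking the infimum over $s$ then gives (\ref{mainineq}).

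We use three standard facts \cite{Stam,Barron}. First, $h(X)\ge\frac12\log(2\pi e/J(X))$. Second, if $\rho=-p'/p$ is the score of $X$, then $\E[\rho(X)|S]$ is the score of $S$. Third, if $G$ is an independent standard Gaussian and $J(S)<\infty$, then $h(S+\sqrt tG)$ has right derivative $J(S)/2$ at $t=0$.

\paragraph{Step 1: a rough bound.}
Let $V=X+\sqrt tG$. Since $I(S;V)\le I(X;V)$, we have $h(S)-h(X)\le h(S|V)-h(X|V)$. Moreover,
\[
h(S|V)\le h(S-V)\le\tfrac12\log2\pi e(t+P).
\]
The average Fisher information of $X$ given $V$ is $J(X)+1/t$, so $h(X|V)\ge\frac12\log\big(2\pi e/(J(X)+1/t)\big)$. The choice $t=\sqrt{P/J(X)}$ yields
\begin{align}
h(S)-h(X)\le\log\big(1+\sqrt{PJ(X)}\big). \label{rough}
\end{align}
In particular $M(\tau)$ is finite. For every $\eta>0$ we have $(1+\sqrt z)^2\le(1+\eta)(z+1/\eta)$. Inserting this in (\ref{rough}) and maximizing over $J(X)$ gives
\[
M(\tau)\le\tfrac12\log(1+\eta)+\tfrac12\Big(\log\frac P\tau-1\Big)+\frac{\tau}{2P\eta}.
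\]
Together with (\ref{MG}), this shows that
\begin{align}
\lim_{\tau\downarrow0}\big(M(\tau)-M_G(\tau)\big)=0. \label{limit}
\end{align}

\paragraph{Step 2: for $\alpha>0$ there is a maximizer, and its density is positive.}
By (\ref{rough}), $J(X)$ and $\E X^2$ are bounded along a maximizing sequence. The square roots of the densities of $X$ are then bounded in the Sobolev space $H^1(\mathbb{R})$. Along a subsequence, these densities are uniformly bounded and converge locally uniformly to a probability density, and $Y$ converges in distribution. Hence the densities of $S$ are uniformly bounded and converge pointwise. As the second moments are bounded, both entropies converge. Fisher information and second moments are lower semicontinuous, so the limit is a maximizer.

Fix such a maximizer $(X,Y)$ for Steps 2--6. Let $p$ be the continuous density of $X$, and write $J=J(X)$ and $K=\E X^2$. Translating $X$ changes only the last term of (\ref{M}), so $\E X=0$.

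Let $q$ be the standard Gaussian density. For $0<\epsilon\le1/2$, put $p_\epsilon=(1-\epsilon)p+\epsilon q$ and $w=\log(p_\epsilon/q)$. Below, $c$ denotes constants that do not depend on $\epsilon$. Replace $p$ by $p_\epsilon$ in (\ref{M}). By concavity, $h(S)$ decreases by at most $c\epsilon$, and the second moment changes by at most $c\epsilon$. Since $p_\epsilon\ge(1-\epsilon)p$,
\[
-h(p_\epsilon)\ge-h(p)-c\epsilon+\epsilon\int qw.
\]
On $\{p>0\}$ we have $w'=(1-\epsilon)(p/p_\epsilon)(x-\rho)$, and $w'=0$ almost everywhere else. A direct computation gives
\begin{align*}
J(p_\epsilon)&=(1-\epsilon)J+\epsilon-\epsilon(1-\epsilon)\int_{p>0}\frac{pq}{p_\epsilon}(x-\rho)^2\\
&\le J+\epsilon-\epsilon\int q(w')^2.
\end{align*}
Optimality of $p$ therefore implies
\begin{align}
\int qw+\frac\tau2\int q(w')^2\le c. \label{wbound}
\end{align}
Pick $x_0$ with $p(x_0)>0$. Then $w(x_0)\ge-c$, and by the Cauchy--Schwarz inequality,
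\begin{align}
w(x)\ge-c-\Big(\int q(w')^2\Big)^{1/2}\Big|\int_{x_0}^x\frac1q\Big|^{1/2}. \label{wlow}
\end{align}
The last factor is integrable against $q$. So (\ref{wbound}) and (\ref{wlow}) bound $\int q(w')^2$ uniformly in $\epsilon$. Letting $\epsilon\to0$ in (\ref{wlow}) shows that $p(x)>0$ for every $x$.

\paragraph{Step 3: variations of $X$.}
From now on, functions are evaluated at $X$ unless stated otherwise, and $\|\cdot\|$ is the norm of $L^2(p)$. Let $r>0$ be the density of $S$, and let $\rho_S=-r'/r$. Define
\[
v(x)=-\E\log r(x+Y),\qquad g(x)=\E\rho_S(x+Y).
\]
Then $g(X)=\E[\rho_S(S)|X]$ and $\|g\|^2\le J(S)\le J$. The variables $\log r(S)$ and $\rho_S(S)$ are integrable, and $p$ is locally bounded away from zero. By Fubini's theorem, $v$ is locally absolutely continuous with $v'=g$.

Let $f$ be bounded and locally absolutely continuous, with $\E f=0$ and $f'\in L^2(p)$. Replace $p$ by $p(1+\epsilon f)$. Then $r$ becomes $r(1+\epsilon\bar f)$, where $\bar f(S)=\E[f|S]$. The Fisher information becomes
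\[
\E[\rho^2(1+\epsilon f)]-2\epsilon\E[\rho f']+\epsilon^2\E\frac{(f')^2}{1+\epsilon f}.
\]
The first- and second-order conditions at $\epsilon=0$ are
\begin{align}
\E\Big[f\Big(v+\log p-\frac\tau2\rho^2-\frac\alpha2X^2\Big)\Big]+\tau\E[\rho f']&=0, \label{first}\\
\E f^2-\E\bar f(S)^2&\le\tau\|f'\|^2. \label{second}
\end{align}
Taking $f$ smooth and compactly supported in (\ref{first}), we find that $p\rho$, and hence $\rho$, is locally absolutely continuous. Moreover, $H:=\rho'$ satisfies
\[
\tau H=v+\log p+\frac\tau2\rho^2-\frac\alpha2x^2+\text{const}.
\]
So $H$ is locally absolutely continuous as well. Put $k=\rho H-H'=-(pH)'/p$. Differentiating the last display gives
\begin{align}
g=\rho+\alpha x-\tau k. \label{EL}
\end{align}
In particular, $k\in L^2(p)$.

Let $\chi$ be a compactly supported cutoff with $0\le\chi\le1$, $\chi=1$ on $[-R,R]$ and $|\chi'|\le1/R$. Integration by parts gives $\E[k\chi^2\rho]=\E[H(\chi^2\rho)']$, and thus
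\[
\|\chi H\|^2\le\|k\|\|\rho\|+\frac2R\|\chi H\|\|\rho\|.
\]
Hence $H\in L^2(p)$. With the same cutoffs we obtain
\begin{align}
\E[\rho f]=\E f',\qquad\E[kf]=\E[Hf']\qquad\text{whenever }f,f'\in L^2(p). \label{ibp}
\end{align}
Write $J_2=\E H^2$ and $J_3=\E k^2$. Special cases of (\ref{ibp}) are
\begin{align}
\E[\rho X]=1,\qquad\E[kX]=\E H=J,\qquad\E[k\rho]=J_2. \label{moments}
\end{align}

\paragraph{Step 4: $X$ is log-concave.}
Let $X^*$ be a conditionally independent copy of $X$ given $S$, and define the positive semidefinite form
\[
B(f_1,f_2)=\tfrac12\E\big[(f_1(X)-f_1(X^*))(f_2(X)-f_2(X^*))\big].
\]
It has three properties.
\begin{enumerate}
\item $B(f,f)\le\tau\|f'\|^2$ for every locally absolutely continuous $f$. For bounded $f$ this is (\ref{second}). The general case follows by truncation and Fatou's lemma.
\item $B(f_1,f_2)\ge0$ if $f_1$ and $f_2$ are both nondecreasing.
\item If $f,f'\in L^2(p)$, then by (\ref{EL}) and (\ref{ibp}),
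\[
B(\rho,f)=\E[(\rho-g)f]=\tau\E[Hf']-\alpha\E[Xf].
\]
\end{enumerate}
Let $f$ be a primitive of $H_-=\max(-H,0)$, and let $f_R$ be a primitive of $H_-1_{[-R,R]}$. The function $f_R$ is bounded. Both $f_R$ and $\rho+f$ are nondecreasing, so $-B(\rho,f_R)\le B(f,f_R)$. Hence
\begin{align}
\alpha\E[Xf_R]&=-\tau\|f_R'\|^2-B(\rho,f_R)\nonumber\\
&\le-\tau\|f_R'\|^2+\tau\|f'\|\|f_R'\|.
\end{align}
The right side tends to zero as $R\to\infty$. The left side is $\alpha\Cov(X,f_R)$. This is nondecreasing in $R$, and it is strictly positive as soon as $f_R$ is not constant. Therefore $H_-=0$, that is, $H\ge0$.

\paragraph{Step 5: a consequence of log-concavity.}
We claim that
\begin{align}
9JJ_3\ge13J_2^2-4J^2J_2. \label{key}
\end{align}
Expand $k^2=(\rho H-H')^2$, and use $\E[\rho\cdot\chi^2\rho H^2]=\E[(\chi^2\rho H^2)']$. This gives
\[
\E[\chi^2k^2]=\E\big[\chi^2((H')^2+H^3)\big]+2\E[\chi\chi'H(k+H')].
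\]
The last term is at most $\frac2R\|H\|(\|k\|+\|\chi H'\|)$ in absolute value. Since $H\ge0$, it follows that $\|\chi H'\|$ stays bounded as $R\to\infty$, and that
\begin{align}
J_3\ge\E(H')^2+\E H^3. \label{bochner}
\end{align}

Next we apply the Brascamp--Lieb variance inequality \cite{BL} to $f=\frac23H^{3/2}$. As $H$ may vanish, we include the known one-dimensional proof by Hoeffding's covariance formula. Let $\Gamma(x,y)=\Cov(1_{X>x},1_{X>y})\ge0$. Then
\[
\int\Gamma(x,y)H(y)\,dy=\Cov(1_{X>x},\rho)=p(x).
\]
Since $f'=\sqrt H\,H'$, we have
\[
2|f'(x)f'(y)|\le H(y)H'(x)^2+H(x)H'(y)^2.
\]
Therefore
\begin{align}
\frac49\Var(H^{3/2})\le\iint\Gamma(x,y)|f'(x)f'(y)|\,dx\,dy\le\E(H')^2. \label{bl}
\end{align}
From (\ref{bochner}) and (\ref{bl}),
\[
J_3\ge\frac{13}9\E H^3-\frac49(\E H^{3/2})^2.
\]
The Cauchy--Schwarz inequality and $\E H=J$ give $\E H^3\ge J_2^2/J$ and $(\E H^{3/2})^2\le JJ_2$. This proves (\ref{key}).

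\paragraph{Step 6: variation of $Y$, and independence.}
Put $m=\tau J-\alpha K$. From (\ref{EL}), (\ref{moments}) and $\E[S\rho_S(S)]=1$, we obtain
\begin{align}
J(S)&=\E[g\rho]=J+\alpha-\tau J_2, \label{js}\\
\E[Y\rho_S(S)]&=1-\E[Xg]=m,\\
\|g\|^2&=J-2\tau J_2+\tau^2J_3+2\alpha-2\alpha\tau J+\alpha^2K. \label{gg}
\end{align}

For $t>0$, let $\theta=(1+t/P)^{-1/2}$. The pair $(\theta X,\theta(Y+\sqrt tG))$ is admissible in (\ref{M}), and its value is
\[
h(S+\sqrt tG)-h(X)-\frac{\tau J}{2\theta^2}-\frac{\alpha\theta^2K}2.
\]
The right derivative at $t=0$ cannot be positive. Hence
\begin{align}
J(S)\le m/P. \label{c1}
\end{align}

The variable $g(X)$ has mean zero and is independent of $Y$, so the two are orthogonal. Projecting $\rho_S(S)$ onto them and using $\E Y^2\le P$ gives
\begin{align}
J(S)\ge\|g\|^2+m^2/P. \label{c2}
\end{align}

\paragraph{Step 7: the limit $\alpha\to0$.}
Fix $\tau<4P/13$, and write $j=j(\tau)$, so that $Pj>9/4$. As $\alpha\downarrow0$, the value $M(\tau,\alpha)$ increases to $M(\tau)$. Using the maximizer for $\alpha$ as a competitor for $\alpha/2$, we get
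\[
\alpha K/4\le M(\tau,\alpha/2)-M(\tau,\alpha)\to0.
\]
By (\ref{rough}), $J$ stays bounded. By (\ref{EL}), so does $J_3$, and hence so does $J_2\le\sqrt{JJ_3}$. Pass to a sequence of values of $\alpha$ along which these three quantities converge, and use the same letters for their limits. We have $J>0$, since otherwise (\ref{rough}) would give $M(\tau)\le0$, contrary to (\ref{MG}).

Put $b=J_2/J$. Since $\E H^2\ge(\E H)^2$, we have $b\ge J$. By (\ref{js}) and (\ref{gg}), the limits of (\ref{c1}), (\ref{c2}) and (\ref{key}) are, respectively,
\begin{align}
b\ge j,\qquad\frac b\tau\ge\frac{J_3}J+\frac JP,\qquad\frac{J_3}J\ge b^2+\frac49b(b-J).
\end{align}
Combining the last two inequalities and substituting $1/\tau=j+1/P$, we find
\begin{align}
(b-J)\Big(\frac1P-\frac49b\Big)\ge b(b-j). \label{final}
\end{align}
The right side is nonnegative. On the left, $b-J\ge0$, while $1/P-4b/9<0$ because $Pb\ge Pj>9/4$. So both sides vanish, and $J=b=j$.

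Finally, use the same maximizers as competitors for another parameter $\tau'>0$. In the limit,
\[
M(\tau')\ge M(\tau)-\tfrac12(\tau'-\tau)j(\tau).
\]
The function $M$ is finite and convex, being a supremum of affine functions. We have shown that the continuous function $-j(\tau)/2$ is a subgradient of $M$ at every point of $(0,4P/13)$. Hence $M'=-j/2=M_G'$ on this interval. By (\ref{limit}), $M=M_G$ there, and the proof is complete.

\end{document}
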